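\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Transcendence and Undecidability for a Single Pattern in Planar Maps}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs
\nolinenumbers

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\ModEXP}{\mathsf{Mod}_5\mathsf{EXP}}

\begin{document}

\maketitle

\begin{abstract}
Rooted planar maps have an algebraic generating function, and algebraicity survives when one also counts the occurrences of a pattern with simple boundary that cannot overlap itself. For general patterns central limit theorems are known, but the nature of the generating function has remained undetermined. We show that a single pattern can simulate arbitrary computations. As a consequence, there is a pattern with simple boundary such that the generating function of the maps avoiding it satisfies no algebraic differential equation. No algorithm decides whether two patterns are avoided by equally many maps of each size, whether they are equidistributed, or whether their avoiders have the same exponential growth rate. Unless $\EXP=\ModEXP$, there is a pattern whose avoiders cannot be counted in polynomial time. We also prove that the generating function of $3$-connected maps, counted by edges and hexagonal faces, is not D-finite. Hence no algebraic composition scheme can transfer face counts from $2$-connected to $3$-connected maps.
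\end{abstract}

\section{Introduction}

A recurring feature of map enumeration is that its generating functions are algebraic. The first instance is Tutte's series \cite{Tutte63} for rooted planar maps counted by edges,
\[
M(z)=\sum_{n\ge1}\frac{2\cdot 3^n}{(n+1)(n+2)}\binom{2n}{n}z^n .
\]
To study the local structure of a random map one fixes a \emph{pattern} $\p$ and refines this series to
\[
M_\p(z,x)=\sum_{\m}z^{|\m|}x^{\operatorname{occ}_\p(\m)},
\]
where $\operatorname{occ}_\p(\m)$ is the number of occurrences of $\p$ in $\m$ (see \cref{subsec:patterns}). The specialisation $A_\p(z)=M_\p(z,0)$ counts the maps that \emph{avoid} $\p$.

If $\p$ has a simple boundary and two occurrences can never share a face, then $M_\p(z,x)$ is algebraic and has a moving $3/2$-singularity, which yields a central limit theorem \cite{DHW}. The same is true for faces of a given degree \cite{DP13}. Drmota and Salvy \cite{DS26} recently transferred these properties, through critical composition schemes, to a range of other families of maps. They single out the passage from $2$-connected to $3$-connected maps as a case where such a transfer would be of particular interest.

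Much less is known when occurrences may overlap. Drmota, Hainzl and Wormald \cite{DHW} observe that the generating function approach then breaks down, since there are infinitely many types of clusters of occurrences. They prove a central limit theorem by a moment method instead, and Hainzl \cite{Hainzl26} extends it to patterns with arbitrary boundary. This leaves open whether the obstacle lies in the method or in the series. Is $M_\p(z,x)$ always algebraic? If not, does it always satisfy a differential equation, or at least have coefficients that can be computed efficiently?

We show that the obstacle lies in the series. The overlaps of one pattern with itself can encode any set of Wang tiles, and also the word problem of a finitely presented group.

The closest earlier results concern permutations. Garrabrant and Pak \cite{GP15} simulate two-stack automata, modulo $2$, by large finite sets of forbidden permutation patterns. They deduce that such classes need not have D-finite generating functions, that Wilf equivalence modulo $2$ is undecidable, and a conditional hardness result. An extension to differential transcendence is announced in \cite{Pak18}, and explicit differentially transcendental classes with two forbidden patterns are now known (see \cite{WZ26} and the references there). We follow the strategy of Garrabrant and Pak, which is to hide a computation in a congruence. For maps, a finite \emph{set} of forbidden configurations is naturally suited to expressing tiling rules. The difficulty is to work with only \emph{one} forbidden pattern, which leaves almost every local configuration allowed, and, for the undecidability result, to obtain equalities rather than congruences.

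\begin{table}[ht]
\begin{tabular}{l | l l}
Object & Result & \\
\hline
$A_\p(z)$ and $M_\p(z,x)$ & not D-algebraic for some $\p$ & \cref{thm:trans}\\
Coefficients of $A_\p(z)$ & conditionally hard to compute for some $\p$ & \cref{thm:hard}\\
Two patterns $\p,\p'$ & equality of series or of growth rates undecidable & \cref{thm:undec}\\
$3$-connected maps by hexagons & not D-finite & \cref{thm:hex}
\end{tabular}
\caption{Summary of the results. All patterns have a simple boundary.}
\label{tab:results}
\end{table}

\subparagraph{Results} The statements are listed in \cref{tab:results}. The first three come from one construction, which turns the inclusion--exclusion expansion of $M_\p(z,x)$ into a sum over plane graphs with programmable vertex weights. The patterns it produces are very large, and we have not tried to make them small. The fourth result is independent and shows that algebraicity already fails for a classical statistic. None of this conflicts with the central limit theorems above, which apply to our patterns too.

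\subparagraph{Plan of the paper} \Cref{sec:prelim} fixes the definitions and states the theorems. In \cref{sec:comb} we construct the patterns and derive identities and congruences for their generating functions. \Cref{sec:transfer} shows how a differential equation constrains the reduction of a series modulo a prime. The theorems are proved in \cref{sec:appl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Classes of generating functions}

A Laurent series $f\in\QQ((z))$ is \emph{D-algebraic} if $P(z,f,f',\dots,f^{(d)})=0$ for some non-zero polynomial $P$. Equivalently, the field $\QQ(z,f,f',f'',\dots)$ has finite transcendence degree. The series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients. Algebraic series are D-finite. We use the standard facts that D-algebraic series form a field, and that this field is closed under substitution of algebraic series of positive valuation.

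A bivariate series is D-finite if its partial derivatives span a finite-dimensional space over the rational functions. Its diagonal is then D-finite \cite{Lipshitz88}.

For a prime $q$, we write $\ZZ_{(q)}$ for the ring of rationals whose denominator is prime to $q$. Congruences between series are meant coefficientwise. A language is in $\ModEXP$ if there is a nondeterministic exponential-time machine whose number of accepting computations is prime to $5$ exactly on the words of the language.

\subsection{Maps and fillings of a polygon}

A \emph{map} is a connected multigraph with at least one edge, embedded in the oriented sphere, with a distinguished corner. Its size $|\m|$ is its number of edges. The face containing the distinguished corner is the \emph{root face}. The other faces are \emph{inner}, and so are the edges that are not incident to the root face. A map has a \emph{simple boundary} if its root face is bounded by a simple cycle. All isomorphisms preserve orientation.

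Let $S_\ell(z)$ count the maps with a simple boundary of length $\ell$ by inner edges. These maps are the possible \emph{fillings} of an $\ell$-gon. The series $S_\ell(z)$ is algebraic. Indeed, $z^\ell S_\ell(z)$ is a polynomial in $z$ and in the series of maps with given root face degree \cite[\S2.1]{DHW}, and the latter are algebraic. A single inner edge is a chord, a loop or a pendant edge, so
\begin{equation}\label{eq:S}
S_\ell(z)=1+\frac{\ell(\ell+3)}{2}\,z+O(z^2).
\end{equation}

\subsection{Pattern and face counting}
\label{subsec:patterns}

We use the notion of occurrence of \cite[\S2.1]{DHW}. An \emph{embedding} of a map $\p$ in a map $\m$ is an injection of vertices and edges that preserves incidences and orientation and sends each inner face of $\p$ onto an inner face of $\m$. An \emph{occurrence} of $\p$ is the image of an embedding. We write $\rho_\p$ for the radius of convergence of $A_\p(z)$.

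\begin{theorem}\label{thm:trans}
There is a pattern $\p$ with simple boundary such that $A_\p(z)$ is not D-algebraic. More generally, $M_\p(z,x)$ is not D-algebraic in $z$ for any rational $x$ such that $x-1$ is a unit of $\ZZ_{(5)}$.
\end{theorem}

These values of $x$ are dense in $\mathbb R$. It follows that the bivariate series is neither algebraic nor D-finite: an equation for it could be divided by a power of $x$ and specialised at $x=0$.

\begin{theorem}\label{thm:hard}
If $\EXP\ne\ModEXP$, there is a pattern $\p$ with simple boundary such that $[z^n]A_\p(z)$ cannot be computed in time polynomial in $n$.
\end{theorem}

\begin{theorem}\label{thm:undec}
Given two patterns $\p,\p'$ with simple boundary, each of the following is undecidable:
\[
M_\p(z,x)=M_{\p'}(z,x),\qquad A_\p(z)=A_{\p'}(z),\qquad \rho_\p=\rho_{\p'}.
\]
This holds even under the promise that either $M_\p(z,x)=M_{\p'}(z,x)$ or $\rho_\p<\rho_{\p'}$.
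\end{theorem}

\begin{theorem}\label{thm:hex}
Let $T(z,x)$ count $3$-connected maps, where $z$ marks edges and $x$ marks non-root faces of degree $6$. Then $T(z,x)$ is not D-finite.
\end{theorem}

\section{Combinatorics for overlapping patterns}
\label{sec:comb}

As in the cluster method \cite{GJ79}, we start from
\begin{equation}\label{eq:IE}
M_\p(z,x)=\sum_{(\m',S')}z^{|\m'|}(x-1)^{|S'|},
\end{equation}
where $S'$ ranges over all sets of occurrences of $\p$ in $\m'$. Our pattern consists of a \emph{frame} with a large rotational symmetry, decorated with \emph{flags} that break this symmetry. The flags decide which overlaps are possible. The number of rotations of a frame that are compatible with its neighbours then acts as a weight, which we are free to prescribe.

Throughout this section, $\Delta\ge2$, $K\ge3\Delta$ and $s\ge(K+K^2)^2$ are integers.

\subsection{Frames and sites}

A \emph{cell} is a face bounded by a simple cycle, some of whose edges are called \emph{ports}. Pendant edges are drawn inside the face at the initial vertex of each port, in anticlockwise order. We use three kinds of cells.
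\begin{itemize}
\item A \emph{hub} has a cycle of length $Ks$ in which every $s$-th edge is a port, with one pendant edge per port. The $s-1$ edges that follow a port are its \emph{test edges}, numbered $1,\dots,s-1$.
\item A \emph{link} has a cycle of length $4$ with two opposite ports, with one pendant edge per port.
\item For $j\ge1$, a \emph{$j$-flag} has a cycle of length $2$ with one port, and $j$ pendant edges.
\end{itemize}
Because of the pendant edges, an isomorphism of cells sends ports to ports, and a flag has no non-trivial automorphism. A face of a map is called a hub, a link or a flag if, together with its incident edges and vertices, it is isomorphic to that cell.

The \emph{frame} $\fr$ is obtained by gluing cells along ports. Start from a \emph{central} hub, glue a link to each of its ports, and glue a new \emph{outer} hub to the other port of each link. The result has a simple boundary, no parallel edges, and $K$ rotational symmetries. We number the central ports anticlockwise by $i\in\ZZ/K\ZZ$. The ports of the outer hub behind port $i$ are numbered $(i,j)$ with $j\in\ZZ/K\ZZ$, where $(i,0)$ is the \emph{attaching} port, the one glued to the link. Two observations will be used repeatedly.
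\begin{description}
\item[(O1)] An embedding of $\fr$ is determined by the image of one hub with one of its ports, since the cells of $\fr$ are connected through inner edges.
\item[(O2)] A test edge of a hub is never an inner edge of an embedded frame, since such an edge is a port or a pendant edge of each face incident to it.
\end{description}

A \emph{site} of $\m$ is an occurrence of $\fr$. By (O1) it is determined by its central hub, and it carries exactly $K$ embeddings. A set $\Sigma$ of sites is \emph{admissible} if, whenever two of its sites have a common outer hub, their attaching ports on this hub are at cyclic distance less than $\Delta$ in $\ZZ/K\ZZ$.

Two sites are \emph{adjacent} if their central hubs are glued to the two ports of one link. This defines a plane graph $G(\Sigma)$ on $\Sigma$, drawn through the hubs and links. It is simple because embeddings are injective. A central port of $v\in\Sigma$ is \emph{used} if an edge of $G(\Sigma)$ crosses it. The central hub of $v$ is an outer hub of every neighbour of $v$. Hence, if $\Sigma$ is admissible, the used ports of $v$ are pairwise at distance less than $\Delta$. Since $K\ge3\Delta$, they lie in an interval of at most $\Delta$ ports.

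Let $C$ be a finite set of \emph{colours} with an involution, called \emph{conjugation}, and let $\circ\notin C$ be a blank symbol. A \emph{trace} is a word of length at most $\Delta$ over $C\cup\{\circ\}$ that is empty or begins and ends with a colour. A \emph{colouring} of $G(\Sigma)$ gives conjugate colours to the two halves of each edge. Each site $v$ then reads a trace $\bt_v$ along the shortest interval containing its used ports, with blanks at the unused ports.

For a cyclic word $w=(w_i)_{i\in\ZZ/K\ZZ}$ over $C\cup\{\circ\}$ and a trace $\bt=t_0t_1\cdots$, put
\[
N_w(\bt)=\#\{i\in\ZZ/K\ZZ:\ w_{i+j}=t_j\text{ whenever }t_j\ne\circ\},
\qquad
Z_w(\Sigma)=\sum_{\text{colourings}}\ \prod_{v\in\Sigma}N_w(\bt_v).
\]
The empty trace has weight $K$, and $Z_w$ is multiplicative over the components of $G(\Sigma)$.

\subsection{From a cyclic word to a pattern}

Let $\alpha\ne\beta$ be ports of hubs of $\fr$. Two embeddings $\varphi,\psi$ of $\fr$ \emph{meet in} $\{\alpha,\beta\}$ if, possibly after exchanging them, $\varphi(\alpha)$ and $\psi(\beta)$ are the same port of the same hub. Given $w$, we call the following pairs \emph{forbidden}:
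\begin{itemize}
\item all pairs $\{i,i'\}$ of distinct central ports;
\item the pairs $\{(i,0),(i',j)\}$ with $j$ at cyclic distance at least $\Delta$ from $0$;
\item the pairs $\{i,(i',0)\}$, unless $w_i$ and $w_{i'}$ are conjugate colours.
\end{itemize}
A set $S$ of embeddings of $\fr$ is \emph{compatible} if no two of them meet in a forbidden pair. Let each embedding write $w_i$ on the image of its central port $i$. The three items then say, in order, that the embeddings lie on distinct sites, that these sites form an admissible set $\Sigma$, and that the letters on the used ports form a colouring of $G(\Sigma)$. A site has $N_w(\bt)$ embeddings that produce a given trace $\bt$ on its used ports. So an admissible set $\Sigma$ carries exactly $Z_w(\Sigma)$ compatible sets.

There are fewer than $s$ forbidden pairs, and we number them $1,2,\dots$. For the $e$-th pair $\{\alpha,\beta\}$, glue one flag, by its port, to the $e$-th test edge of $\alpha$, and another one to the $e$-th test edge of $\beta$. Give all these flags different numbers of pendant edges. The resulting pattern $\p_w$ has a simple boundary and no rotational symmetry, so its occurrences can be identified with its embeddings. Put $g=|\p_w|-|\fr|$. By enlarging the largest flag we can give $g$ any value above a computable function of $K$.

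\begin{lemma}\label{lem:flags}
There is a bijection between the pairs $(\m,S)$, where $S$ is a compatible set of embeddings of $\fr$, and the pairs $(\m',S')$, where $S'$ is any set of occurrences of $\p_w$. It satisfies $|S'|=|S|$ and $|\m'|=|\m|+g|S|$. It identifies all sites of $\m$ with those of $\m'$, and preserves adjacency and admissibility.
\end{lemma}

\begin{proof}
Start from $(\m,S)$. For each $\varphi\in S$ and each flag of $\p_w$, insert a copy of the flag along the image of its test edge, on the side of the hub. No side of an edge is requested twice. Indeed, if two embeddings requested the $e$-th test edge of the same port of the same hub, then by (O1) they would meet in the $e$-th forbidden pair. If both sides of an edge are requested, we insert the two flags back to back. Every face of $\m$ survives with its corners, so the root is kept. By (O2), every site survives too. Each $\varphi\in S$ now extends to an embedding of $\p_w$.

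Conversely, start from $(\m',S')$. The flags of $\p_w$ are pairwise non-isomorphic and have no symmetry. Hence two embeddings that share a flag agree on it, and so they are equal. Collapse each flag of each element of $S'$ by deleting its pendant edges and identifying its two sides. This removes $g|S'|$ edges. Every collapsed flag has a hub behind its port, so at most two of them are consecutive. The same face cannot lie on both sides of them, as a hub has no parallel edges. Thus the other faces keep their shape. Embeddings of $\fr$ stay injective on vertices, and hence on edges, because $\fr$ has no parallel edges.

Let $S$ be the set of restrictions of $S'$ to $\fr$. If two of them met in the $e$-th forbidden pair, then the face of $\m'$ behind the corresponding test edge would be two non-isomorphic flags at once. So $S$ is compatible. The two constructions are mutually inverse.
\end{proof}

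Together with \eqref{eq:IE}, this gives the basic identity of the paper.

\begin{proposition}\label{prop:basic}
For every cyclic word $w$ of length $K$,
\[
M_{\p_w}(z,x)=\sum_{\m}\ \sum_{\Sigma\text{ admissible}}z^{|\m|}\bigl((x-1)z^g\bigr)^{|\Sigma|}Z_w(\Sigma).
\]
\end{proposition}

We always build $w$ by concatenating \emph{blocks}, each consisting of a non-empty trace followed by $\Delta$ blanks. A non-empty trace can then only be matched within one block.

\begin{lemma}\label{lem:weights}
Let $Q\ge2$, and let $\nu$ be an integer-valued function on the non-empty traces. There is a cyclic word $w$ of length $K\ge3\Delta$ with $Q\mid K$ and $N_w(\bt)\equiv\nu(\bt)\pmod Q$ for all non-empty $\bt$.
\end{lemma}

\begin{proof}
Adding the block of $\bt$ increases $N_w(\bt)$ by one. Every other trace that it affects has fewer non-blank letters than $\bt$. So we can adjust the values one at a time, by decreasing number of non-blank letters. Finally, pad with blanks.
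\end{proof}

\subsection{Skeletons}

Let $G$ be a connected simple plane graph with degrees between $1$ and $\Delta$, in which one corner of each vertex is distinguished as its \emph{gap}. The \emph{skeleton} of $G$ is built as follows. Take a hub for each vertex, and assign its half-edges to consecutive ports, anticlockwise from the gap. Join the hubs by one link for each edge. To each remaining port glue a \emph{spare branch}, that is, a link followed by a new hub.

All gluings are along pairwise vertex-disjoint edges. Thus the skeleton is a sphere with one hole for each face of $G$. The holes are bounded by disjoint simple cycles, and these cycles contain all vertices except the tips of the pendant edges. The spare branches of a vertex border the hole that contains its gap. If the holes are filled in any way and the root is placed in a filling, then the vertices of $G$ form an admissible set $\Sigma$ with $G(\Sigma)=G$.

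The next lemma gives a case in which every realisation of $G$ is of this form.

\begin{lemma}\label{lem:skeleton}
Suppose that $G$ is a triangulation in which no face contains two gaps. Let $\Sigma$ be an admissible set in $\m$ with $G(\Sigma)=G$, such that the used ports of each site are consecutive and start after its gap. Then $\m$ is obtained by filling the holes of the skeleton of $G$, and its root lies in a filling.
\end{lemma}

\begin{proof}
The frames of $\Sigma$ define a cell-by-cell mapping from the skeleton to $\m$, whose image avoids the root face. We must show that it is injective.

A spare hub is not sent to the central hub of a site of $\Sigma$, since the port of its branch would otherwise be used. Therefore no boundary edge of the skeleton is sent to a used port. So the image of the boundary of a hole does not cross the drawing of $G$, and different holes are sent into different faces of $G$.

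The vertices around one hole belong to three pairwise adjacent central hubs and to the spare branches of at most one of them. Hence they all belong to a single frame, and have distinct images. Thus the mapping is injective on the vertices of the holes. Distinct cells have distinct sets of such vertices, so it is injective on cells and on their pendant edges. It is injective on the other edges because the skeleton has no parallel edges.
\end{proof}

\subsection{Wang tiles}

A \emph{Wang tile set} is a finite set of unit squares with labelled sides, together with four border labels. Let $\tau(a,b)$ be the number of ways to cover an $a\times b$ rectangle by translates of the tiles, so that touching sides have equal labels and each side of the rectangle shows its border label.

\begin{proposition}\label{prop:wang}
For every Wang tile set there are a pattern $\p$ with simple boundary and algebraic series $c,y\in\ZZ[[z]]$ such that
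\[
M_\p(z,x)\equiv M(z)+5^4(x-1)^2c(z)\sum_{a,b\ge1}\tau(a,b)\bigl((x-1)^2y(z)\bigr)^{25ab}\pmod{5^5}.
\]
The lowest non-zero coefficient of $c$ is prime to $5$, and $y=z^\lambda(1+O(z))$ with $\lambda\ge1$ prime to $5$.
\end{proposition}

The proof occupies the rest of this subsection. First cut each tile into $5\times5$ smaller tiles, using new labels, private to that tile and position, on the internal sides. A small tile forces its whole $5\times5$ square, and these squares partition the rectangle. So the new set tiles only rectangles of size $5a\times5b$, in $\tau(a,b)$ ways. We work with the new set from now on.

\subparagraph{Pillows} For $a,b\ge2$, glue two copies of $[0,a]\times[0,b]$, the \emph{front} and the \emph{back}, along their boundary. Cut each unit square by its diagonal of direction $(1,1)$ on the front and of direction $(1,-1)$ on the back. We call the resulting simple triangulation of the sphere a \emph{pillow}. With $n=ab$, it has $2n+2$ vertices, $6n$ edges and $4n$ faces. The four corners of the rectangle have degree $3$, and all other vertices have degree $6$.

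We place the gap of a vertex $(i,j)$ as follows, where boundary vertices belong to both copies:
\begin{itemize}
\item for a front vertex with $i<a$ and $j<b$, on the front between directions $(1,0)$ and $(1,1)$;
\item for a back vertex with $i>0$ and $j>0$, on the back between $(-1,0)$ and $(0,-1)$;
\item for the vertex $(0,b)$, on the front between $(0,-1)$ and $(1,0)$;
\item for the vertex $(a,0)$, on the back between $(-1,0)$ and $(-1,1)$.
\end{itemize}
Each vertex falls under exactly one rule. The four rules use the lower front, upper back, upper front and lower back triangles, respectively. Hence no face contains two gaps.

Suppose that the front squares carry Wang tiles. The \emph{colour} of a half-edge records its direction in $\ZZ^2$ and the contents of the triangles on its left and on its right. The content is the Wang tile for a front triangle, and the symbol ``back'' otherwise. Conjugation negates the direction and exchanges left and right. A word is \emph{legal} if it can be read anticlockwise from the gap at a vertex of some pillow, with tiles that obey the matching and border conditions along the edges at this vertex. Legal words have length $3$ or $6$.

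\begin{lemma}\label{lem:pillow}
Let $G$ be a simple triangulation of the sphere with gaps and a colouring, in which every vertex reads a legal word. Then $G$ is, in a unique way, a pillow with a correctly tiled front.
\end{lemma}

\begin{proof}
The two half-edges of a corner agree on its content, and so do the two halves of an edge. Thus every face has a well-defined content. Along a face, each direction determines the next one as it does in a pillow, so the three directions sum to zero. As the sphere is simply connected, the vertices can be given coordinates in $\ZZ^2$ whose differences are the directions. The triangles pair up along the diagonals into unit squares. Around a vertex, the front squares, if any, fill a plane, a half-plane or a quadrant. The same holds for the back squares, and where both are present they cover the same region.

Consider a maximal horizontal row of front squares. If one of its squares has a front square above it, then so do its neighbours in the row, because no vertex has exactly three front squares. The same holds downwards. So adjacent rows have the same extent. The coordinates prevent a row, or a stack of rows, from closing up. Hence every component of the front is a rectangle, and so is every component of the back.

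The back squares along the boundary of a front rectangle all lie in one component, which is therefore a rectangle with the same boundary. These two rectangles form a closed surface, so they are all of $G$. The legal words enforce the tiling conditions, so the sides are multiples of $5$. They also enforce the positions of the gaps. The coordinates make the identification unique.
\end{proof}

\subparagraph{Selecting the pillows} Apply \cref{lem:weights} with $\Delta=6$ and $Q=5^5$. Take $\nu=1$ on legal words of length $6$, $\nu=5$ on legal words of length $3$, and $\nu=0$ on all other traces. Choose $s\equiv1$ and $g\equiv0\pmod5$, and let $\p=\p_w$.

Consider a term of $Z_w(\Sigma)$, with $\Sigma\neq\emptyset$, that is non-zero modulo $5^5$. No site is isolated, because $5^5\mid K$. So every site reads a legal word, and the term is congruent to $5^k$, where $k\le4$ is the number of sites of degree $3$. Suppose a component of $G(\Sigma)$ has $V$ vertices, $E$ edges and $k'$ vertices of degree $3$. Since it is simple and planar,
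\[
3k'=6V-2E\ge12,
\]
with equality only for a triangulation. Hence $k=4$ and $G(\Sigma)$ is a connected triangulation. By \cref{lem:pillow} it is a tiled pillow, and by \cref{lem:skeleton} the map $\m$ is a filling of its skeleton. Conversely, every such filling, with a root corner in it, gives one term congruent to $5^4$.

\subparagraph{Counting the fillings} Fix a tiled pillow of area $n$, and recall that $5\mid n$. Put $V=2n+2$ and $E=6n$. The skeleton has $KV-2E$ spare branches, and so it has
\[
e=K(s+1)\bigl((K+1)V-2E\bigr)+4(KV-E)
\]
edges. Thus $e+gV=\lambda n+\mu$, where $\lambda,\mu$ are positive integers independent of $n$, and $\lambda\equiv-24\equiv1\pmod5$.

A hole without a gap has length $\ell=3s$. Each spare branch adds $(K+1)s$ to the length, so the hole containing the gap of a vertex of degree $d$ has length $\ell_d=3s+(K-d)(K+1)s$. There are $2n-2$ holes of length $\ell$, as many of length $\ell_6$, and four of length $\ell_3$. The fillings are therefore counted by
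\[
Y=WU^{2n},\qquad\text{where}\quad U=S_\ell S_{\ell_6},\quad W=S_{\ell_3}^4U^{-2}.
\]
Modulo $5$ we have $\ell\equiv3$, $\ell_6\equiv-3$ and $\ell_3\equiv0$. So the total length $L$ of the holes is divisible by $5$, and \eqref{eq:S} gives $W'(0)\equiv-18\not\equiv0$.

Fillings with $j$ inner edges in total offer $L+2j$ corners for the root. Apart from the factor $5^4(x-1)^{2n+2}$, the tiled pillow thus contributes
\[
z^{\lambda n+\mu}\,(LY+2zY')\equiv 2z^{\mu+1}W'\cdot(z^\lambda U^2)^n\pmod 5
\]
to \cref{prop:basic}. This proves \cref{prop:wang} with $c=2z^{\mu+1}W'$ and $y=z^\lambda U^2$.

\subsection{Group presentations}
\label{subsec:groups}

For \cref{thm:undec} we need exact cancellation, which we obtain from signs on the edges.

Let $\Gamma=\langle X\mid R\rangle$ be a finitely presented torsion-free group, and let $u$ be a non-empty word over $X^{\pm1}$. Add a new generator $\xi$, call the elements of $(X\cup\{\xi\})^{\pm1}$ \emph{letters}, and put $u^*=u\xi u^{-1}\xi^{-1}$. Let $\cR$ be the set consisting of the non-empty relators in $R$, their inverses, and the words $aa^{-1}$ for all letters $a$. Note that $u^*\notin\cR$.

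A \emph{diagram} is a connected plane graph with gaps in which the two halves of each edge carry inverse letters, every vertex reads a word of $\cR\cup\{u^*\}$, and at least one vertex reads $u^*$. The next lemma is a form of van Kampen's lemma. The commutator is needed because $u^*$ may be read more than once.

\begin{lemma}\label{lem:diagram}
If $u=1$ in $\Gamma$, there is a diagram whose graph is simple. Otherwise there is no diagram.
\end{lemma}

\begin{proof}
If $u=1$, then $u^*$ can be turned into the empty word by inserting and deleting factors from $\cR$. Draw this derivation from top to bottom, with one strand for each letter, one vertex for the initial word, and one vertex for each step. An insertion of $r$ reads $r$, and a deletion reads $r^{-1}$. Keep the component of the top vertex. It has no loops, and it becomes simple when every edge is subdivided by a vertex reading a word $aa^{-1}$.

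Conversely, take a diagram and puncture the sphere at its vertices. Reading letters as one crosses edges defines a homomorphism from the fundamental group of the punctured sphere to the free group on $X\cup\{\xi\}$. An anticlockwise loop around a vertex is sent to a conjugate of its word, and a suitable product of such loops, one for each vertex, is trivial. Hence a non-empty product of conjugates of $u^*$ is trivial in $\Gamma*\langle\xi\rangle$.

Map this group to $\ZZ[\Gamma]\rtimes\Gamma$ by $\gamma\mapsto(0,\gamma)$ and $\xi\mapsto(1,1)$. Every conjugate of $u^*$ is sent to an element $(\gamma u-\gamma,1)$. So $\sum_i\gamma_iu=\sum_i\gamma_i$ for some non-empty finite family $(\gamma_i)$. Right multiplication by $u$ thus preserves a non-empty finite subset of $\Gamma$. Hence $u$ has finite order, and $u=1$.
\end{proof}

Let the colours be the pairs $(a,\varepsilon)$ of a letter and a sign, with conjugate $(a^{-1},\varepsilon)$. Let $\Delta$ be the largest length of a word in $\cR\cup\{u^*\}$. A word $r$ of length $d$ has $2^d$ signed versions. Its \emph{neutral family} has one block for each of them. Its \emph{odd family} has two blocks for each version whose signs have product $-1$. We define three cyclic words of the same length:
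\begin{itemize}
\item $w^0$ consists of the neutral families of all words of $\cR\cup\{u^*\}$;
\item $w$ consists of the odd families of all these words;
\item $w'$ consists of the odd families of the words of $\cR$ and the neutral family of $u^*$.
\end{itemize}
Let $\p^0,\p,\p'$ be the corresponding patterns, built with the same $s$ and $g$. They are computable from $u$.

Call a colouring \emph{complete} if every site reads a signed version of a word of $\cR\cup\{u^*\}$. Let $D(\Sigma)$ be the number of complete colourings, and $D'(\Sigma)$ the number of those in which no site reads $u^*$.

\begin{lemma}\label{lem:signs}
If $\Sigma$ is admissible and $G(\Sigma)$ is connected and non-empty, then
\[
Z_w(\Sigma)=Z_{w^0}(\Sigma)+(-1)^{|\Sigma|}D(\Sigma),\qquad
Z_{w'}(\Sigma)=Z_{w^0}(\Sigma)+(-1)^{|\Sigma|}D'(\Sigma).
\]
\end{lemma}

\begin{proof}
Let $\chi(\bt)$ be the product of the signs in a non-empty trace $\bt$. Consider a match of its letters with $j$ of the $d$ letters of a word $r$. If $j<d$, both families of $r$ have $2^{d-j}$ blocks with the right signs. If $j=d$, the neutral family has one such block and the odd family has $1-\chi(\bt)$. Hence $N_{w^0}(\bt)$ does not depend on the signs, and
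\[
N_w(\bt)=N_{w^0}(\bt)-\chi(\bt)\,\mathbf 1[\bt\text{ is a signed version of a word of }\cR\cup\{u^*\}].
\]
Expand $\prod_vN_w(\bt_v)$ according to the set $J\subseteq\Sigma$ of sites at which the second term is chosen. If an edge has exactly one end in $J$, then changing its sign negates the term, so these terms cancel. By connectivity, only $J=\emptyset$ and $J=\Sigma$ remain. For $J=\Sigma$ we have $\prod_v\chi(\bt_v)=1$, as every sign appears twice. The proof for $w'$ is the same.
\end{proof}

At $x=0$ the sign in \cref{lem:signs} cancels the sign of inclusion--exclusion, which leads to a positive description of $A_\p$ and $A_{\p'}$. Given an admissible set $\Sigma$, call a site $v\notin\Sigma$ \emph{free} if $\Sigma\cup\{v\}$ is admissible and $v$ is adjacent to no site of $\Sigma$. A \emph{marked map} is a map $\m$ with an admissible set $\Sigma$, possibly empty, and a complete colouring of $G(\Sigma)$, such that no occurrence of $\p^0$ in $\m$ lies on a free site. Its size is $|\m|+g|\Sigma|$.

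\begin{proposition}\label{prop:marked}
The series $A_\p(z)$ counts all marked maps by size, and $A_{\p'}(z)$ counts those in which no site reads $u^*$.
\end{proposition}

\begin{proof}
Put $x=0$ in \cref{prop:basic} and apply \cref{lem:signs} to each component. Let $\Sigma_0$ be the union of the components that take the first term, and $\Sigma$ the union of the others. Admissibility is a condition on pairs of sites, so we get
\[
A_\p(z)=\sum_{(\m,\Sigma)}z^{|\m|+g|\Sigma|}D(\Sigma)\sum_{\Sigma_0}(-z^g)^{|\Sigma_0|}Z_{w^0}(\Sigma_0),
\]
where $\Sigma_0$ ranges over the admissible sets of free sites. Now apply \cref{lem:flags} for $w^0$, carrying $\Sigma$ along. The right-hand side becomes
\[
\sum_{(\m',\Sigma)}z^{|\m'|+g|\Sigma|}D(\Sigma)\sum_{S'}(-1)^{|S'|},
\]
where $S'$ ranges over all sets of occurrences of $\p^0$ on free sites. The inner sum is $1$ if there is no such occurrence, and $0$ otherwise. For $\p'$, replace $D$ by $D'$.
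\end{proof}

\section{Transferring differential equations to positive characteristic}
\label{sec:transfer}

Every series over $\FF_q$ satisfies $f^{(q)}=0$, so the mere existence of a differential equation modulo $q$ carries no information. What does survive reduction is a bound on a transcendence degree.

A parity obstruction to D-finiteness was found by Garrabrant and Pak \cite{GP17}. To our knowledge, the idea of using a lacunary parity pattern, with exponents $j!+j$, to exclude algebraic differential equations is also theirs, in connection with the result announced in \cite{Pak18}. We give a complete proof of the version that we need.

\begin{lemma}\label{lem:indep}
Let $n_1<n_2<\cdots$ be positive integers with $n_{j+1}/n_j\to\infty$. If $h_0,\dots,h_d\in\FF_q[[t]]$ have infinite, pairwise disjoint supports contained in $\{n_j\}$, then they are algebraically independent over $\FF_q(t)$.
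\end{lemma}

\begin{proof}
Suppose that $P(t,h_0,\dots,h_d)=0$, where $P\ne0$ is a polynomial that involves as few of the variables $X_0,\dots,X_d$ as possible. It involves at least one, say $X_0$. Let $\delta$ be its total degree, and let $H_j$ be the vector $(h_0,\dots,h_d)$ truncated after $t^{n_j}$. The polynomial $P(t,H_j)$ has degree at most $\delta n_j$ and is divisible by $t^{n_{j+1}}$. So it vanishes for all large $j$.

Write $P(t,X_0+T,X_1,\dots,X_d)=\sum_{k=0}^mP_k(t,X)T^k$ with $P_m\ne0$. Then $P_m$ is the leading coefficient of $P$ in $X_0$, so it involves fewer variables than $P$. For infinitely many $j$, the series $h_0$ has a non-zero term $\eta_j t^{n_{j+1}}$. For such $j$, if large enough,
\[
0=P(t,H_{j+1})=\sum_{k=0}^mP_k(t,H_j)\,\eta_j^k\,t^{kn_{j+1}}.
\]
Each $P_k(t,H_j)$ has degree less than $n_{j+1}$, so the summands have disjoint supports, and $P_m(t,H_j)=0$. Letting $j\to\infty$ gives $P_m(t,h_0,\dots,h_d)=0$, which contradicts the choice of $P$.
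\end{proof}

\begin{theorem}\label{thm:criterion}
Let $f\in\ZZ_{(q)}((t))$, and let $n_1<n_2<\cdots$ be the positive exponents whose coefficients are not divisible by $q$. If $n_{j+1}/n_j\to\infty$ and $(n_j)$ has infinitely many $q$-adic limit points, then $f$ is not D-algebraic.
\end{theorem}

\begin{proof}
After subtracting a Laurent polynomial, we may assume that $f$ has only positive exponents. Suppose that $F=\QQ(t,f,f',\dots)$ has transcendence degree $d<\infty$ over $\QQ(t)$. Choose a power $Q$ of $q$ such that $d+1$ distinct residues $r_0,\dots,r_d\in[0,Q)$ are each taken modulo $Q$ by infinitely many $n_j$.

The polynomial $B_i(n)=\binom{n-r_i+Q-1}{Q-1}$ takes integer values. By Lucas' theorem, for $n\ge0$ it is congruent modulo $q$ to $1$ if $n\equiv r_i\pmod Q$, and to $0$ otherwise. Hence $f_i=B_i(t\frac{d}{dt})f$ lies in $F\cap\ZZ_{(q)}[[t]]$, and its reduction modulo $q$ has support $\{n_j: n_j\equiv r_i \pmod Q\}$.

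The $d+1$ elements $f_i$ of $F$ satisfy a relation $P(t,f_0,\dots,f_d)=0$, where $P$ has coprime integer coefficients. Its reduction modulo $q$ is a non-trivial relation, which contradicts \cref{lem:indep}.
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Differential transcendence}

We use the classical simulation of Turing machines by tiles \cite{Berger66,vEB97} in the following counting form.

\begin{lemma}\label{lem:TM}
Consider a nondeterministic machine with a single one-sided tape. Suppose that, for all large $k$, each computation on the binary expansion of $k$ halts within $k/2$ steps. Then there is a Wang tile set such that $\tau(a,b)=0$ for $a\ne b$, and such that, for all large $k$, $\tau(k,k)$ is the number of accepting computations on input $k$.
\end{lemma}

\begin{proof}
Each border label is used only on the corresponding side of a tile, so a tile knows which borders it touches. The tiles have three layers.

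In the first layer, a signal runs diagonally from the lower left corner and must end in the upper right corner. This forces the rectangle to be a square, of side $k$ say. In the second layer, each row carries a binary number. The top row carries $1$, and every other row carries the successor of the row above, with the carry passed across vertical sides. So the bottom row carries $k$.

In the third layer, the rows carry successive configurations of the machine from bottom to top, with each move of the head passed across a vertical side. The first configuration takes its input from the second layer. A halting configuration is repeated, and the top row must be accepting.

The first two layers can be filled in exactly one way, and the third in one way for each accepting computation.
\end{proof}

\begin{proof}[Proof of \cref{thm:trans}]
Membership in the set of integers $k_j=j!+j$ can be decided deterministically in time polynomial in $\log k$. Apply \cref{lem:TM} to a machine that does so, and then \cref{prop:wang}, to obtain $\p$, $c$ and $y$. For large $k$, $\tau(k,k)$ is $1$ if $k$ is some $k_j$, and $0$ otherwise.

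Since $5\nmid\lambda$, the algebraic series $t=y^{1/\lambda}=z+O(z^2)$ has coefficients in $\ZZ_{(5)}$. Its compositional inverse $z(t)$ is also algebraic with coefficients in $\ZZ_{(5)}$. Moreover, $1/c\in\ZZ_{(5)}((z))$. Let $x-1$ be a unit of $\ZZ_{(5)}$, and put
\[
f(t)=\frac{M_\p(z,x)-M(z)}{5^4(x-1)^2\,c(z)}\bigg|_{z=z(t)}.
\]
By \cref{prop:wang}, $f\in\ZZ_{(5)}((t))$ and
\[
f(t)\equiv\sum_{k\ge1}\tau(k,k)\,(x-1)^{50k^2}\,t^{25\lambda k^2}\pmod5 .
\]
With finitely many exceptions, the exponents that survive are the numbers $25\lambda k_j^2$. Their successive ratios tend to infinity. As $j!$ tends to $0$ in the $5$-adic sense, every integer is a $5$-adic limit point of $(k_j)$. So the exponents have infinitely many limit points, and $f$ is not D-algebraic by \cref{thm:criterion}. Since $M$, $c$ and $z(t)$ are algebraic, $M_\p(z,x)$ is not D-algebraic either. The case $x=0$ gives the claim for $A_\p$.
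\end{proof}

\subsection{The cost of counting avoiders}

\begin{proof}[Proof of \cref{thm:hard}]
Suppose that $[z^n]A_\p(z)$ is computable in time polynomial in $n$ for every $\p$ with simple boundary. Take a language in $\ModEXP$, given by a machine that runs in time $O(2^{|v|^d})$ on a binary word $v$.

Let $k(v)$ be the integer with binary expansion $1v10^{|v|^{d+1}}$. A one-tape machine can check that its input has this form and then simulate the given machine on $v$, with the same number of accepting computations. For large $k$ it halts within $k/2$ steps. Let $\p$ be the pattern given by \cref{lem:TM} and \cref{prop:wang}. For long $v$ and $k=k(v)$, the word $v$ is in the language if and only if $5\nmid\tau(k,k)$.

At $x=0$, the congruence of \cref{prop:wang} is a triangular linear system for the numbers $\tau(j,j)$ modulo $5$, with invertible diagonal entries. So $\tau(k,k)\bmod5$ is determined by the first $O(k^2)$ coefficients of $A_\p$, $M$, $c$ and $y$. The last three series are algebraic, so their coefficients are computable in polynomial time. The whole computation takes time polynomial in $k$, and the language is in $\EXP$. The inclusion $\EXP\subseteq\ModEXP$ is clear.
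\end{proof}

\subsection{Wilf equivalence and growth rates}

\begin{proof}[Proof of \cref{thm:undec}]
There is a finitely presented torsion-free group $\Gamma$ with unsolvable word problem; it can even be chosen of cohomological dimension $2$ \cite{CM99}. Given a word $u$, construct $\p$ and $\p'$ as in \cref{subsec:groups}. It suffices to show that $M_\p=M_{\p'}$ if $u\ne1$, and that $\rho_\p<\rho_{\p'}$ if $u=1$.

If $u\ne1$, there is no diagram by \cref{lem:diagram}. So $D=D'$, and \cref{lem:signs} gives $Z_w=Z_{w'}$. By \cref{prop:basic}, $M_\p(z,x)=M_{\p'}(z,x)$.

If $u=1$, we use an insertion argument in the spirit of \cite{BGR92}. Fix a simple diagram, give all its edges the sign $+$, and cap each hole of its skeleton by a single face. Call the result the \emph{gadget}, and fix a corner in one of its caps.

Take a marked map $(\m,\Sigma)$ of size $n$ in which no site reads $u^*$. Call an edge \emph{available} if it is not an inner edge of a frame of $\Sigma$. If these frames contain $H$ hubs in total, they have at most $4KH$ inner edges. They also have at least $K(s-1)H/2\ge4KH$ test edges, which are available by (O2). So at least half of the edges of $\m$ are available. Since $|\Sigma|\le|\m|$, there are at least $\theta n$ of them, where $\theta=1/(2+2g)$.

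Choose any set of available edges. Double each chosen edge, and place a copy of the gadget in the new digon, joined by a bridge from its fixed corner to a corner of the digon. Add the sites of these copies, with their colourings, to $\Sigma$. The enlarged set is admissible and completely coloured.

We check that the result is a marked map. A face incident to one of the new bridges is not a cell. So an occurrence of $\p^0$ lies either among the faces of one gadget or among the old faces. The first case is impossible because the gadget has no flag. In the second case it comes from an occurrence in $\m$, whose site was not free and is still not free.

The gadgets can be recovered as the components in which $u^*$ is read, so the construction is injective. Each insertion increases the size by the same constant $h$. By \cref{prop:marked}, for all $z>0$,
\[
A_\p(z)\ \ge\ A_{\p'}\bigl(z(1+z^h)^\theta\bigr).
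\]
Both radii of convergence are at least $1/12$, and both are finite because plane trees avoid $\p$ and $\p'$. Hence $\rho_\p(1+\rho_\p^h)^\theta\le\rho_{\p'}$, and so $\rho_\p<\rho_{\p'}$.
\end{proof}

\subsection{Face counts in \texorpdfstring{$3$}{3}-connected maps}

In \cref{prop:wang}, flat triangulations were selected by a power of $5$. In $3$-connected maps they are selected by an extremal number of hexagons. Flat limits of this kind appear in \cite{KSW96}, and their link with lattices and modular forms is known \cite{Thurston98,EGS}.

\begin{proof}[Proof of \cref{thm:hex}]
By duality we may let $x$ mark non-root vertices of degree $6$. Suppose that a $3$-connected map has $n$ edges and $V$ vertices, $h$ of which are marked. It is simple with minimum degree at least $3$, so $2n\ge3V+3h$ and $n\le3V-6$. Hence $n\ge3h+6$. Equality holds exactly for the simple triangulations whose degrees are $3$ or $6$ and whose root vertex has degree $3$. All of these are $3$-connected. They are therefore counted by the diagonal of $x^6T(z,x^3)$.

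Let $\mathbb L$ be the triangular lattice. The triangulations of the sphere with degrees $3$ and $6$ are the quotients of $\mathbb L$ by the groups $\{v\mapsto\pm v+2\omega:\omega\in\Lambda\}$, where $\Lambda\subseteq\mathbb L$ is a sublattice of finite index $N$ (see \cite{GM63} or \cite[\S4]{DGMS09}). The quotient has $6N$ edges, and $\Lambda$ is the preimage of its vertices of degree $3$. Root the quotient at the image of a fixed corner at the origin. The root determines the covering map, and hence $\Lambda$. So the triangulations with $6N$ edges that are rooted at a vertex of degree $3$ correspond to the $\sigma(N)$ sublattices of index $N$, where $\sigma$ is the sum of divisors.

It remains to decide which quotients are simple. There are no loops, as no unit vector lies in $2\mathbb L$. A double edge at $v$ requires unit vectors $e\ne e'$ with $v+e\equiv\pm(v+e')\pmod{2\Lambda}$. Then $e\equiv e'\pmod{2\mathbb L}$, so $e'=-e$, and either $e\in\Lambda$ or $v\in\Lambda$. The two edges coincide in the quotient exactly when $v\in\Lambda$. Thus there is a double edge if and only if $\Lambda\ne\mathbb L$ and $\Lambda$ contains a unit vector. For $N\ge2$ this excludes three sublattices, one for each direction. Therefore
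\[
[z^{6N}x^{2N-2}]\,T(z,x)=\sigma(N)-3\qquad(N\ge2).
\]

If $T$ were D-finite, then $\sum_N\sigma(N)t^N$ would be D-finite by \cite{Lipshitz88}. This series has integer coefficients and radius of convergence $1$. It is not rational, since $\sigma(N)/N$ is unbounded but $O(\log N)$. By the P\'olya--Carlson theorem the unit circle is its natural boundary. This is a contradiction, as a D-finite function has finitely many singularities.
\end{proof}

\end{document}
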